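\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{Grassmann Orbitopes and a Plane Cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sanyal, Sottile and Sturmfels proved that the convex hull of the oriented Grassmannian of $3$-planes in $\R^6$ has non-exposed edges and that its polar has non-exposed extreme points, so that neither body is a spectrahedron. We give a short, self-contained proof of this theorem. We write down one edge and one extreme point, and check each by means of an identity for $3{\times}3$-matrices. The classification of calibrations is not used, and neither is a computer.
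\end{abstract}

\maketitle

\section{Introduction}

The \emph{Grassmann orbitope} $\Gr_{d,n}\subset\wedge_d\R^n$ is the convex hull of all products $z_1\wedge\dots\wedge z_d$ of orthonormal vectors. Its polar body $\Gr_{d,n}^\circ$ is the \emph{Grassmann coorbitope}. In calibrated geometry \cite{HL} these two bodies are the unit balls of the mass and comass norms.

Sanyal, Sottile and Sturmfels \cite{SSS} ask which convex hulls of group orbits have only exposed faces, and which are \emph{spectrahedra}, that is, solution sets of linear matrix inequalities. Their article treats several families and does not name a main theorem. We take as such its concluding result, \cite[Theorem~7.6]{SSS}, which is restated as Theorem~\ref{thm:main} below. It says that both properties fail for $\Gr_{3,6}$, along an edge, and for $\Gr_{3,6}^\circ$, at an extreme point.

The proof in \cite{SSS} rests on the classification of calibrations on $\R^6$ by Dadok and Harvey \cite{DH} and Morgan \cite{Mor}. The assertion on the coorbitope is quoted from \cite[Theorem~7]{DH}. The assertion on edges uses Morgan's reduction to a torus, the angle criterion for exposed edges, and either a second theorem of \cite{DH} or numerical semidefinite programming. We know of no later proof; Kobert and Scheiderer \cite{KS}, for instance, quote the result from \cite{SSS}.

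Our proof needs only Hadamard's inequality, the diagonalization of a unitary matrix, and elementary convexity. It is guided by a picture in the plane.

\begin{example}\label{ex:cubic}
Let $K$ be the convex hull of the arc $(x,y)=(c,c^3)$, where $-1\le c\le 1$. The factorizations
\[
 1-(4c^3-3c)\,=\,(1-c)(1+2c)^2,\qquad 2-(3c-c^3)\,=\,(1-c)^2(2+c)
\]
show that the tangent lines at $c=-\frac12$ and at $c=1$ support $K$. The first line meets the arc again at the endpoint $(1,1)$. Hence the extreme point $(-\frac12,-\frac18)$ is not exposed. The second line touches $K$ only at $(1,1)$, and it is the last line in the pencil of supporting lines at that corner. Hence $\frac12(3x-y)$ is a non-exposed extreme point of $K^\circ$. \qed
\end{example}

A linear copy of this arc lies in $\Gr_{3,6}$. It consists of the midpoints between the planes $e^{i\theta}\R^3$ and $e^{-i\theta}\R^3$ in $\C^3=\R^6$. We shall extend the two tangent lines to supporting hyperplanes of $\Gr_{3,6}$ and see that both phenomena persist.

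Several ingredients come from earlier work. The planes $e^{i\theta}\R^3$ trace a trigonometric moment curve with frequencies $1$ and $3$. The non-exposed edges of the convex hull of that curve go back to Smilansky \cite{Smi}, and the passage to midpoints is used for such curves by Vinzant \cite{Vin} and Sinn \cite{Sinn}. Our first hyperplane is the special Lagrangian calibration, and its treatment by Hadamard's inequality is due to Harvey and Lawson \cite{HL}. Our second hyperplane is a form of the kind classified in \cite{DH,Mor}, and we do not claim that this form is new. The expansion that proves it extreme is a higher-order version of the ``first cousin principle'' of calibrated geometry. Our contribution is the direct verification in Propositions~\ref{prop:edge} and~\ref{prop:point}.

Section~2 recalls some convexity and fixes coordinates. Section~3 proves the theorem. Section~4 is a supplement on the positive counterpart in \cite{SSS}, the spectrahedral representations of the Schur-Horn and Fan orbitopes. We obtain these from one classical summation by parts, and we end by listing the Grassmann orbitopes that are spectrahedra.

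\section{Setup and Tools}

\subsection{Convex geometry}

Let $K$ be a compact convex set. A convex subset $F\subseteq K$ is a \emph{face} if every segment in $K$ whose relative interior meets $F$ lies in $F$. A face of a face is a face. Faces of dimension zero and one are \emph{extreme points} and \emph{edges}. The maximizers of a linear function form a face, and such faces are called \emph{exposed}. If $K=\conv(S)$, then this face is the convex hull of the maximizers in $S$.

The polar $K^\circ$ is the set of linear functions that are at most $1$ on $K$. If $0\in K$ then $(K^\circ)^\circ=K$. This applies to the Grassmann orbitopes, which are symmetric about $0$.

For completeness we include the proof of the following standard fact.

\begin{lemma}[Ramana and Goldman \cite{RG}]\label{lem:RG}
Every non-empty face of a spectrahedron is exposed.
\end{lemma}

\begin{proof}
Let $K=\{x: A(x)\succeq0\}$ with $A$ affine, and let $x_0$ be a relative interior point of a face $F$. Let $\Pi$ be the orthogonal projector onto $\ker A(x_0)$. The affine function $\Tr(\Pi A(x))$ is non-negative on $K$ and vanishes at $x_0$, so it vanishes on $F$. Conversely, if it vanishes at $x\in K$, then $\ker A(x_0)\subseteq\ker A(x)$. Hence $x_0+\varepsilon(x_0-x)\in K$ for small $\varepsilon>0$, and so $x\in F$.
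\end{proof}

\subsection{Pl\"ucker coordinates}

We identify $\R^6$ with $\C^3$, with orthonormal real basis $e_1,e_2,e_3$, $f_1,f_2,f_3$, where $f_j=ie_j$. For a complex $3{\times}3$-matrix $Z$, let $[Z]\in\wedge_3\R^6$ be the wedge product, taken over $\R$, of its columns. Then $[ZR]=\det(R)\,[Z]$ for every real $3{\times}3$-matrix $R$. The orbitope $\Gr_{3,6}$ is the convex hull of the unit vectors $[Z]$, where the columns of $Z$ are orthonormal in $\R^6$. We call these vectors \emph{planes}.

Write $I$ for the identity matrix. We arrange the $1+9+9+1$ orthonormal coordinates on $\wedge_3\R^6$ as
\[
 (a,P,Q,b)\ \in\ \R\oplus\R^{3\times3}\oplus\R^{3\times3}\oplus\R .
\]
Here $a$ and $b$ are the coefficients of $e_1\wedge e_2\wedge e_3$ and $f_1\wedge f_2\wedge f_3$. The entry $P_{kj}$ is the coefficient of the first product with $e_j$ replaced by $f_k$, and $Q_{kj}$ is the coefficient of the second product with $f_k$ replaced by $e_j$. Thus $a([Z])=\det(\re Z)$. For a real matrix $X$ with cofactor matrix $\cof X$, and for $c=\cos\theta$ and $s=\sin\theta$, expanding the wedge product gives
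\begin{align}
 \gamma(X)\,:=\,[I+iX]\,&=\,(1,\ X,\ \cof X,\ \det X),\label{eq:graph}\\
 [e^{i\theta}I]\,&=\,(c^3,\ c^2s\,I,\ cs^2\,I,\ s^3).\label{eq:circle}
\end{align}
Every plane $[Z]$ with $a\neq0$ equals $\pm\gamma(X)/\|\gamma(X)\|$ for some $X$, as we see by multiplying $Z$ on the right by $(\re Z)^{-1}$. All norms, including those of matrices, are Euclidean.

\section{Grassmann Orbitopes}

\begin{theorem}[{\cite[Theorem~7.6]{SSS}}]\label{thm:main}
There are non-exposed edges in $\Gr_{3,6}$, and there are non-exposed extreme points in $\Gr_{3,6}^\circ$. Consequently, neither body is a spectrahedron.
\end{theorem}

We exhibit one face of each kind. The action of $SO(6)$ then supplies infinitely many, and Lemma~\ref{lem:RG} gives the last assertion.

\subsection{A non-exposed edge}

Let $\omega=e^{2\pi i/3}$. By \eqref{eq:circle}, the planes $[\omega I]$ and $[\overline\omega I]$ are distinct, and both have $a=-\frac18$.

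\begin{proposition}\label{prop:edge}
The segment $E$ from $[\omega I]$ to $[\overline\omega I]$ is a non-exposed edge of $\Gr_{3,6}$.
\end{proposition}

\begin{proof}
The function $\re\det Z$ is alternating and $\R$-trilinear in the columns of $Z$, so it is a linear function of $[Z]$. If the columns are unit vectors, Hadamard's inequality gives $|\det Z|\le1$, with equality exactly when $Z$ is unitary. Hence $\re\det$ exposes the face
\[
 F\,=\,\conv\{[Z]:Z\in SU(3)\}.
\]

We now minimize the coordinate $a$ over $F$. For $Z\in SU(3)$, let $u,v,w$ be the eigenvalues of $W=Z^{-1}\overline Z\in SU(3)$. They have modulus $1$ and product $1$, so
\begin{equation}\label{eq:square}
\begin{split}
 8\,a([Z])\,=\,\det(Z+\overline Z)\,&=\,(1+u)(1+v)(1+w)\\
 &=\,2+2\re(u+v+w)\,=\,|1+u+uv|^2-1 .
\end{split}
\end{equation}
Thus $a\ge-\frac18$ on $F$. Suppose that equality holds at $[Z]$, so that $1+u+uv=0$. Then $|1+u|=1$, which forces $u\in\{\omega,\overline\omega\}$, and then $v=w=u$. Since $W$ is unitary, $W=uI$, that is, $\overline Z=uZ$. The matrix $R=\overline uZ$ is therefore real, because $\overline R=u^2Z=R$. It has determinant $1$, so $[Z]=[uR]=[uI]$. This shows that $E$ is the set of minimizers of $a$ on $F$. Hence $E$ is a face of $\Gr_{3,6}$.

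To see that $E$ is not exposed, consider the arc of midpoints
\[
 \mu(c)\,=\,\tfrac12\bigl([e^{i\theta}I]+[e^{-i\theta}I]\bigr)\,=\,\bigl(c^3,\ 0,\ (c-c^3)I,\ 0\bigr)\ \in\ \Gr_{3,6},\qquad -1\le c\le1 .
\]
It satisfies
\[
 \mu(1)\,=\,\mu(-\tfrac12)+\tfrac32\,\mu'(-\tfrac12),
\]
because the functions $c$ and $c^3$ do. Suppose that a linear function $\ell$ attains its maximum over $\Gr_{3,6}$ on all of $E$. Since $\mu(-\frac12)\in E$, we have $\ell(\mu'(-\frac12))=0$. So $\ell$ attains its maximum at $\mu(1)$ as well. That point has $a=1$ and is not in $E$.
\end{proof}

\subsection{A non-exposed extreme point}

Consider the linear function
\[
 \varphi(a,P,Q,b)\,=\,a+\tfrac12\Tr Q .
\]
Its value at $\mu(c)$ is $\frac12(3c-c^3)$, so it extends the second tangent line of Example~\ref{ex:cubic}.

\begin{proposition}\label{prop:point}
The function $\varphi$ is a non-exposed extreme point of $\Gr_{3,6}^\circ$.
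\end{proposition}

\begin{proof}
We first show that $\varphi\le1$ on $\Gr_{3,6}$, with equality only at $[I]$. It suffices to check this on planes. Note that $(\Tr Q)^2\le3\|Q\|^2$, so a plane with $a=0$ has $\varphi\le\sqrt3/2$. For the other planes we use \eqref{eq:graph}. With $Q=\cof X$ it gives
\begin{equation}\label{eq:defect}
 \|\gamma(X)\|^2-\varphi(\gamma(X))^2\,=\,q(X)+\bigl(\|Q\|^2-\tfrac14(\Tr Q)^2\bigr)+(\det X)^2,
\end{equation}
where $q(X)=\|X\|^2-\Tr Q$. Since $\Tr Q=\sum_{j<k}(x_{jj}x_{kk}-x_{jk}x_{kj})$, we have
\begin{equation}\label{eq:q}
 q(X)\,=\,\tfrac12\sum_{j<k}\bigl((x_{jj}-x_{kk})^2+(x_{jk}+x_{kj})^2+x_{jk}^2+x_{kj}^2\bigr).
\end{equation}
So all three summands on the right of \eqref{eq:defect} are non-negative. The first vanishes only if $X$ is a multiple of $I$, and then the third vanishes only if $X=0$. Hence $|\varphi|<1$ on all planes other than $\pm[I]$, while $\varphi(\pm[I])=\pm1$.

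Next we show that $\varphi$ is extreme. Suppose that $\varphi+\psi$ and $\varphi-\psi$ both lie in $\Gr_{3,6}^\circ$. Then
\begin{equation}\label{eq:psi}
 |\psi(\gamma(X))|\ \le\ \|\gamma(X)\|-\varphi(\gamma(X))\qquad\text{for all }X .
\end{equation}
Fix $Y\in\R^{3\times3}$, put $X=tI+t^2Y$, and let $t\to0$. By \eqref{eq:q} we have $q(X)=t^4q(Y)$. Also $Q=O(t^2)$ and $\det X=O(t^3)$, so \eqref{eq:defect} is $O(t^4)$. Dividing by $\|\gamma(X)\|+\varphi(\gamma(X))$, which tends to $2$, shows that both sides of \eqref{eq:psi} are $O(t^4)$. On the other hand, the formula $\cof X=t^2\det(I+tY)\,(I+tY^T)^{-1}$ yields
\[
 \gamma(X)\,=\,(1,0,0,0)+t\,(0,I,0,0)+t^2\,(0,Y,I,0)+t^3\,\bigl(0,\,0,\,(\Tr Y)I-Y^T,\,1\bigr)+O(t^4).
\]
Hence $\psi$ vanishes on these four coefficient vectors, for every $Y$. Such vectors span $\wedge_3\R^6$. Indeed, the last one gives $(0,0,0,1)$ when $Y=0$. It then gives every $(0,0,Q,0)$, by the choice $Y=\frac12(\Tr Q)I-Q^T$. The third now gives every $(0,P,0,0)$, and the first is $(1,0,0,0)$. Therefore $\psi=0$.

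Finally, suppose that a vector $p\in\wedge_3\R^6$ exposes $\varphi$ in $\Gr_{3,6}^\circ$. Then $p\neq0$. As $\Gr_{3,6}^\circ$ contains the unit ball, the maximum value $\varphi(p)$ is positive, and we scale it to be $1$. Then $p\in(\Gr_{3,6}^\circ)^\circ=\Gr_{3,6}$, so $p=[I]$ by the first paragraph. But the coordinate function $a$ is a second element of $\Gr_{3,6}^\circ$ with value $1$ at $[I]$. This is a contradiction.
\end{proof}

The proof of Theorem~\ref{thm:main} is complete.

\section{Schur-Horn and Fan Orbitopes}

Theorems 3.4, 3.15 and 4.7 of \cite{SSS} represent three families of orbitopes as spectrahedra. Their proofs cite theorems of Schur-Horn type and the inequality descriptions of permutahedra. The generalization in \cite{KS} cites Kostant's convexity theorem. For the three families one can do without these results, by the summation by parts that is traditionally used for the trace inequalities of von Neumann and Fan (cf.~\cite{Fan}). We claim no novelty for that device.

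The three representations $V$ are listed below. The group $G=O(n)$ acts on the first two by conjugation, and $G=O(n)\times O(n)$ acts on the third from the left and right. The inner product is $\Tr(A^TB)$, halved in the second row.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c|c}
 V\subseteq\R^{n\times n} & m & H(A) & E_j & z_j\\ \hline
 \text{symmetric matrices} & n & A & u_ju_j^T & u_j\\
 \text{skew-symmetric matrices} & \lfloor n/2\rfloor & iA & u_jw_j^T-w_ju_j^T & (u_j-iw_j)/\sqrt2\\
 \text{all matrices} & n & \left(\begin{smallmatrix}0&A\\ A^T&0\end{smallmatrix}\right) & u_jw_j^T & (u_j,w_j)/\sqrt2
\end{array}
\]
Here $u_1,\dots,u_m$ and $w_1,\dots,w_m$ are orthonormal systems in $\R^n$, which in the second row are also orthogonal to each other. We call $E_1,\dots,E_m$ a \emph{frame}. Frames are orthonormal and $G$ acts transitively on them. The matrix $H(A)$ is Hermitian, the vectors $z_j$ are orthonormal, and $\langle E_j,A\rangle=z_j^*H(A)z_j$.

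By the spectral theorem or the singular value decomposition, each $B\in V$ equals $\sum_j\lambda_j(B)E_j$ for some frame, where $\lambda_1(B)\ge\dots\ge\lambda_m(B)$ are the $m$ largest eigenvalues of $H(B)$. In the last two rows, $\lambda_m(B)\ge0$.

The \emph{additive compound} $\cL_k(H)$ of a Hermitian matrix $H$ is the Hermitian operator that sends $y_1\wedge\dots\wedge y_k$ to $\sum_jy_1\wedge\dots\wedge Hy_j\wedge\dots\wedge y_k$. It depends linearly on $H$. Taking wedge products of an eigenbasis shows that its largest eigenvalue is the sum of the $k$ largest eigenvalues of $H$.

\begin{theorem}[{\cite[Theorems 3.4, 3.15, 4.7]{SSS}}]\label{thm:SH}
For $M\in V$, the orbitope $\conv(G\cdot M)$ is the set of all $A\in V$ such that
\[
 \cL_k(H(A))\ \preceq\ \bigl(\lambda_1(M)+\dots+\lambda_k(M)\bigr)\,I\qquad\text{for }k=1,\dots,m .
\]
For symmetric matrices, the condition with $k=n$ is to be replaced by $\Tr A=\Tr M$.
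\end{theorem}

\begin{proof}
This set is convex and contains $G\cdot M$. Let $A$ be one of its points, and let $B\in V$ be arbitrary. Write $B=\sum_jb_jE_j$ with $b_j=\lambda_j(B)$. The matrix $M'=\sum_j\lambda_j(M)E_j$ lies in $G\cdot M$. Evaluating the $k$-th inequality at $z_1\wedge\dots\wedge z_k$ gives $\delta_k:=\sum_{j\le k}\langle E_j,M'-A\rangle\ge0$. Either $b_m\ge0$, or we are in the symmetric case and $\delta_m=0$. Hence
\[
 \langle B,M'-A\rangle\,=\,\sum_{k<m}(b_k-b_{k+1})\,\delta_k+b_m\delta_m\ \ge\ 0 .
\]
So no hyperplane strictly separates $A$ from the compact convex set $\conv(G\cdot M)$.
\end{proof}

The skew-symmetric case is phrased in \cite{SSS} with the $2k$-th compound of the real matrix $\left(\begin{smallmatrix}0&A\\-A&0\end{smallmatrix}\right)$ and twice our bound. That matrix has the eigenvalues of $iA$ with doubled multiplicities, so the two formulations are equivalent.

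Together, the two theorems decide which Grassmann orbitopes are spectrahedra.

\begin{corollary}
Let $0<d<n$. If $\min(d,n-d)\le2$, then $\Gr_{d,n}$ and $\Gr_{d,n}^\circ$ are both spectrahedra. Otherwise neither is.
\end{corollary}

\begin{proof}
The Hodge star maps $\Gr_{d,n}$ isometrically onto $\Gr_{n-d,n}$. For $d=1$ both bodies are balls. For $d=2$ the orbitope is $\conv(G\cdot E_1)$ in the skew-symmetric case of Theorem~\ref{thm:SH}. Its polar is $\{B:iB\preceq I\}$, since the maximum of $\langle E_1,B\rangle=z_1^*H(B)z_1$ over all frames is $\lambda_1(B)$. Hermitian matrix inequalities become real symmetric ones on identifying $\C$ with $\R^2$.

Now let $3\le d\le n-3$. Regard $\R^6$ as a subspace of $\R^n$ and choose orthonormal vectors $y_1,\dots,y_{d-3}$ orthogonal to it. The map $\iota(p)=p\wedge y_1\wedge\dots\wedge y_{d-3}$ is an isometric embedding that takes $\Gr_{3,6}$ into $\Gr_{d,n}$. Its adjoint $\iota^*$ contracts with the $y_j$ and projects to $\wedge_3\R^6$. These operations preserve decomposability and do not increase length, so $\iota^*$ takes $\Gr_{d,n}$ into $\Gr_{3,6}$. Since $\iota^*\iota$ is the identity, we get $\iota^{-1}(\Gr_{d,n})=\Gr_{3,6}=\iota^*(\Gr_{d,n})$. Identifying each space with its dual, the second equation gives $\iota^{-1}(\Gr_{d,n}^\circ)=\Gr_{3,6}^\circ$. Linear preimages of spectrahedra are spectrahedra, so Theorem~\ref{thm:main} finishes the proof.
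\end{proof}

Our arguments do not address the question, raised at the end of \cite{SSS}, of whether Grassmann orbitopes are projections of spectrahedra.

\end{document}
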